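\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ud{\mathrm{d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\ES{\llbracket d \rrbracket}
\def\cS{{\mathcal S}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cJ{{\mathcal J}}
\newcommand{\CW}[1]{{\mathscr C}_{\rm WF}^{#1}}

\begin{document}
\title[MFGs with Wright--Fisher common noise: a short proof]{A short proof of uniqueness for finite state Mean Field Games with Wright--Fisher common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD}: a finite state mean field game with a Wright--Fisher common noise and a strong inward drift at the boundary has a unique equilibrium, and its master equation has a unique smooth solution. The main step is an a priori H\"older estimate for Kimura operators with a bounded drift. We derive it from the maximum principle and the inequality of arithmetic and geometric means, with no change of measure and no induction on the dimension. Uniqueness of the equilibrium then follows from a chi-square bound, with no backward stochastic differential equation. The threshold on the drift is explicit.
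\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the following parabolic system, whose unknowns $U^1,\dots,U^d$ are functions of time and of a probability measure $p$ on $\ES:=\{1,\dots,d\}$:
\begin{equation}
\label{eq:master}
\begin{split}
&\partial_t U^i-\frac12\sum_{j}(U^i-U^j)_+^2+f^i(t,p)+\sum_j\varphi(p_j)(U^j-U^i)
\\
&\qquad+\sum_{j,k}p_k\bigl[\varphi(p_j)+(U^k-U^j)_+\bigr](\partial_jU^i-\partial_kU^i)
\\
&\qquad+\varepsilon^2\sum_jp_j(\partial_iU^i-\partial_jU^i)
+\frac{\varepsilon^2}2\sum_{j,k}(p_j\delta_{jk}-p_jp_k)\partial^2_{jk}U^i=0,
\\
&U^i(T,p)=g^i(p).
\end{split}
\end{equation}
It is the master equation of the mean field game (MFG) introduced by Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD}. The functions $f$ and $g$ are the costs, $\varepsilon>0$ measures the common noise, and $\varphi$ is a forcing that equals a constant $\kappa$ near $0$. Without common noise, uniqueness of equilibria is usually obtained from the monotonicity condition of Lasry and Lions \cite{LL}. The main theorem of \cite{BCCD} says that the noise makes this condition unnecessary: for large $\kappa$ the game has exactly one equilibrium, and \eqref{eq:master} has exactly one smooth solution. We reprove both assertions in full (Theorems \ref{thm:mfg} and \ref{thm:master}).

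The second order operator in \eqref{eq:master} is of Kimura type. It degenerates at the boundary of the simplex, where the drift ceases to be a lower order term. Epstein and Mazzeo \cite{EM} built a Schauder theory for linear Kimura equations with smooth coefficients. To apply it to \eqref{eq:master}, one needs a H\"older estimate that does not depend on the regularity of the drift, and this is the principal difficulty in \cite{BCCD}. It is overcome there by a coupling by reflection, two Girsanov transformations, a decomposition of the diffusion conditional on some of its coordinates, and an induction on the dimension. For time-homogeneous diffusions on an orthant, Zhang and Du \cite{ZD} obtained a related estimate by adapting the Krylov--Safonov theory. They require only a positive inward drift, but go through hitting probabilities and a covering lemma.

Our proof of the estimate (Theorem \ref{thm:holder}) uses neither approach. In the variables $x_j=\sqrt{p_j}$, the operator is a multiple of the Laplacian of the sphere plus a drift with singular part $\mu_j/(2x_j)$. The coefficient $\mu_j$ is of size $\kappa$ and has no regularity, but its oscillation is bounded independently of $\kappa$. The key observation is that, for positive numbers $x,y,\mu,\nu$,
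\begin{equation}
\label{eq:key}
(x-y)\Bigl(\frac\mu x-\frac\nu y\Bigr)=\mu+\nu-\mu\frac yx-\nu\frac xy\le\bigl(\sqrt\mu-\sqrt\nu\bigr)^2 .
\end{equation}
For two values $\mu,\nu$ of $\mu_j$, the right-hand side is $O(1/\kappa)$, however close $x$ and $y$ are to $0$. So the diffusion dominates the drift in a two-point maximum principle, in all corners at once. In \cite[Proposition 5.7]{BCCD}, the contribution of the monotonicity of $1/x$ is discarded because it has the good sign. What remains blows up at the boundary, which leads to the change of measure and the induction.

The passage from \eqref{eq:master} to the game is also shortened. In \cite{BCCD} it rests on exponential moments of $\int_0^T\ud t/P^i_t$, where $P$ is the state of the population, and on backward stochastic differential equations with unbounded coefficients. We use instead that the density of a deviating player with respect to $P$ has finite variation. This yields a chi-square bound (Proposition \ref{prop:Q}), which supplies both the integrability needed for verification and the stability needed for uniqueness.

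Several ideas are borrowed. The overall plan (a priori estimate, Schauder theory, fixed point, verification) is that of \cite{BCCD}, where the square root variables, the mirror reflection and the functions $\log p_j$ already appear. The two-point maximum principle is the method of Ishii and Lions \cite{IL}. Porretta and Priola \cite{PP} combine it with a Lyapunov function and compare it with coupling by reflection, and Andrews and Clutterbuck \cite{AC1,AC2} use it with one-sided bounds on the drift and on manifolds. The barrier giving regularity in time, the freezing of coefficients (see \cite{Pop} for Kimura operators) and the dissipation of chi-square along a Markov chain are classical. No result of \cite{BCCD} is used. Apart from textbook facts, we import two linear results, stated in Subsection \ref{subse:spaces}: the theorem of \cite{EM} on which \cite{BCCD} also relies, here for affine drifts only, and an interpolation inequality.

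Section \ref{se:model} presents the game and the statements. Section \ref{se:aux} defines the function spaces and proves the auxiliary results. Section \ref{se:proofs} deduces Theorems \ref{thm:mfg} and \ref{thm:master} from the H\"older estimate, which is proved in Section \ref{se:holder}.

\vspace{5pt}
\noindent\textbf{Notation.}
We fix $d\ge2$ (the case $d=1$ is trivial). The simplex is $\cS:=\{p\in\R_+^d:\sum_jp_j=1\}$, and $\cS^\circ$ is the set of its points with positive entries. We write $\sqrt p:=(\sqrt{p_j})_j$ and $x^2:=(x_j^2)_j$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|_\infty$ is the supremum over all arguments and entries. The derivatives $\partial_j=\partial_{p_j}$ enter the equations only through combinations tangent to $\cS$, so they may be computed from any extension. The intrinsic gradient is denoted by $D$. For $q\in\R^d$ and a $d\times d$ matrix $c$, we put
\begin{equation}
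\label{eq:star}
(q\star c)_j:=\sum_k\bigl(q_kc^{k,j}-q_jc^{j,k}\bigr),
\quad\text{so that}\quad
(q\star c)\cdot w=\sum_{i,j}q_ic^{i,j}(w_j-w_i),\quad w\in\R^d .
\end{equation}
In particular the entries of $q\star c$ sum to zero.

\section{Model and main results}
\label{se:model}

\subsection{The mean field game}
We fix $T,\varepsilon,\delta>0$ and $\kappa\ge\varepsilon^2/2$. The forcing $\varphi:[0,1]\to[0,\kappa]$ is any Lipschitz function equal to $\kappa$ on $[0,\delta]$. Thus
\begin{equation}
\label{eq:phi}
0\le\kappa-\varphi(r)\le\kappa r/\delta,\qquad r\in[0,1].
\end{equation}
The common noise is a family $(W^{i,j})_{i\ne j}$ of independent Brownian motions, with its augmented filtration. A \emph{strategy} is a bounded progressively measurable process $\beta=(\beta^{i,j}_t)$ with non-negative entries. The diagonal is irrelevant and we set it to zero.

A population that starts from $p_0\in\cS^\circ$ and uses the strategy $\alpha$ is described by a continuous adapted $\cS$-valued process $P$, with $P_0=p_0$ and
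\begin{equation}
\label{eq:P}
\ud P^i_t=(P_t\star\hat\alpha_t)_i\,\ud t+\ud M^i_t,
\qquad
\ud M^i_t:=\frac{\varepsilon}{\sqrt2}\sum_{j\ne i}\sqrt{P^i_tP^j_t}\,\ud\bigl[W^{i,j}_t-W^{j,i}_t\bigr].
\end{equation}
Here and below a hat adds the forcing: $\hat\alpha^{i,j}_t:=\varphi(P^j_t)+\alpha^{i,j}_t$. The brackets are
\begin{equation}
\label{eq:bracket}
\ud\langle M^i,M^j\rangle_t=\varepsilon^2P^i_t\bigl(\delta_{ij}-P^j_t\bigr)\ud t .
\end{equation}
In this environment, a tagged player who uses the strategy $\beta$ has a state $Q$ given by
\begin{equation}
\label{eq:Q}
\ud Q^i_t=(Q_t\star\hat\beta_t)_i\,\ud t+\frac{Q^i_t}{P^i_t}\,\ud M^i_t,\qquad Q_0=p_0,
\end{equation}
and pays
\begin{equation*}
\cJ(\beta,P):=\sum_i\E\biggl[Q^i_Tg^i(P_T)+\int_0^TQ^i_t\Bigl(f^i(t,P_t)+\frac12\sum_j|\beta^{i,j}_t|^2\Bigr)\ud t\biggr].
\end{equation*}
The next two propositions, proved in Subsection \ref{subse:auxproofs}, show that this makes sense.

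\begin{proposition}
\label{prop:P}
Almost surely, a solution of \eqref{eq:P} stays in $\cS^\circ$. If $\alpha_t=A(t,P_t)$ for a continuous feedback $A$ that is Lipschitz in $p$, uniformly in $t$, then \eqref{eq:P} has a unique strong solution.
\end{proposition}

\begin{proposition}
\label{prop:Q}
Let $(P,\alpha)$ solve \eqref{eq:P} and let $\beta$ be a strategy. Then \eqref{eq:Q} has a unique solution, and its entries are non-negative. Let
\[
\chi_t:=\sum_i\frac{(Q^i_t-P^i_t)^2}{P^i_t},
\qquad
G_t(\beta):=\sum_{i,j}P^i_t\,|\beta^{i,j}_t-\alpha^{i,j}_t|^2 .
\]
There is a constant $C$, depending only on $d,\kappa,\delta,T$ and on bounds for $\alpha$ and $\beta$, such that every stopping time $\tau\le T$ satisfies
\begin{equation}
\label{eq:chi}
\E\Bigl[\Bigl(\sum_i|Q^i_\tau-P^i_\tau|\Bigr)^2\Bigr]\le\E[\chi_\tau]\le C\,\E\int_0^\tau G_t(\beta)\,\ud t .
\end{equation}
\end{proposition}

\subsection{Existence and uniqueness of an equilibrium}

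\begin{definition}
An \emph{equilibrium} is a solution $(P,\alpha)$ of \eqref{eq:P} such that $\cJ(\alpha,P)\le\cJ(\beta,P)$ for every strategy $\beta$. Two equilibria are identified if the processes $P$ are indistinguishable and the strategies agree $\ud t\otimes\mathbb P$-almost everywhere.
\end{definition}

The Wright--Fisher H\"older spaces $\CW\gamma$, $\CW{2+\gamma}$ and $\CW{2+\gamma}(\cS)$ are defined in Subsection \ref{subse:spaces}. We set
\begin{equation*}
K_0:=\|g\|_\infty+T\|f\|_\infty,
\qquad
\kappa_0:=\frac{\varepsilon^2}2+\frac{8dK_0^2}{\varepsilon^2}.
\end{equation*}

\begin{theorem}
\label{thm:mfg}
Let $f^i\in\CW\gamma$ and $g^i\in\CW{2+\gamma}(\cS)$ for some $\gamma\in(0,1)$ and all $i\in\ES$, and let $\kappa\ge\kappa_0$. For every $p_0\in\cS^\circ$ the game has exactly one equilibrium. Its strategy is a bounded feedback function of $(t,P_t)$.
\end{theorem}

\subsection{The PDE results}

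\begin{theorem}
\label{thm:master}
Under the assumptions of Theorem \ref{thm:mfg} with $\gamma\le1/2$, equation \eqref{eq:master}, posed on $[0,T]\times\cS^\circ$, has a solution in $(\CW{2+\gamma})^d$. It has no other solution in $(\CW{2+\gamma'})^d$, for any $\gamma'\in(0,1)$.
\end{theorem}

We call \emph{drift} a function $a:[0,T]\times\cS\to\R^d$ whose entries sum to zero, and we write
\begin{equation*}
\cA u:=\frac{\varepsilon^2}2\sum_{j,k}(p_j\delta_{jk}-p_jp_k)\partial^2_{jk}u,
\qquad
\cL_au:=\partial_tu+\cA u+a\cdot Du .
\end{equation*}
The drifts that arise from the game have the form
\begin{equation}
\label{eq:drift}
a_j(t,p)=\varphi(p_j)+b_j(t,p)+p_jb_j^\circ(t,p),\qquad b_j\ge0,\quad b^\circ\text{ bounded}.
\end{equation}
A function is \emph{classical} if it is continuous on $[0,T]\times\cS$ and of class $\mathcal C^{1,2}$ on $[0,T)\times\cS^\circ$.

\begin{theorem}
\label{thm:holder}
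Let $\eta\in(0,1)$, and let $a$ be a drift of the form \eqref{eq:drift} with $\sup b_j-\inf b_j\le B$ for all $j$. Assume that
\begin{equation}
\label{eq:kappa}
\kappa\ge\frac{\varepsilon^2}2+\frac{dB^2}{(1-\eta)\varepsilon^2}.
\end{equation}
Let $u$ be a classical solution of $\cL_au+h=0$, $u(T,\cdot)=\ell$, with $h$ bounded and $\ell$ Lipschitz. Then $\|u\|_\infty\le\|\ell\|_\infty+T\|h\|_\infty$ and
\begin{equation*}
|u(t,p)-u(s,q)|\le C\bigl(|t-s|^{\eta/2}+|\sqrt p-\sqrt q|^\eta\bigr),\qquad s,t\in[0,T],\quad p,q\in\cS,
\end{equation*}
where $C$ depends only on $d,T,\varepsilon,\delta,\kappa,\eta$ and on bounds for $\|b^\circ\|_\infty$, $\|h\|_\infty$, $\|\ell\|_\infty$ and $\mathrm{Lip}(\ell)$.
\end{theorem}

\begin{remark}
These three statements contain Theorems 3.2, 3.4 and 2.10 of \cite{BCCD}, in this order. For the last one, take $B=\|b\|_\infty$ and use $|\sqrt p-\sqrt q|^2\le\sqrt d\,|p-q|$. As in \cite{BCCD}, the threshold depends only on $\varepsilon$, $T$, $\|f\|_\infty$, $\|g\|_\infty$ and the fixed number $d$. We obtain slightly more: uniqueness holds among open-loop equilibria (as announced in \cite[Remark 2.8]{BCCD}), $U$ has the same H\"older exponent as the data, and $\varepsilon$ and $\delta$ are unrestricted.
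\end{remark}

\section{Kimura operators and Wright--Fisher spaces}
\label{se:aux}

\subsection{Maximum principle}
We say that a drift is \emph{$\Lambda$-admissible} if $a_j\ge\varepsilon^2/2-\Lambda p_j$ for all $j$. Summing over $j$ shows that $\Lambda\ge d\varepsilon^2/2$. By \eqref{eq:phi}, a drift of the form \eqref{eq:drift} can be written as
\begin{equation}
\label{eq:drift2}
a_j=\kappa+b_j+p_jc_j,\qquad|c_j|\le\Lambda:=\kappa/\delta+\|b^\circ\|_\infty,
\end{equation}
so it is $\Lambda$-admissible. The function $\Psi(p):=-\sum_j\log p_j$ is non-negative on $\cS^\circ$ and tends to infinity at the boundary. For a $\Lambda$-admissible drift,
\begin{equation}
\label{eq:lyap}
\cL_a\Psi=\sum_j\frac1{p_j}\Bigl(\frac{\varepsilon^2}2(1-p_j)-a_j\Bigr)\le d\Lambda .
\end{equation}

\begin{lemma}
\label{lem:max}
Let $a^1,\dots,a^n$ be $\Lambda$-admissible drifts, let $c^{i,j}\ge0$ be functions and let $H\geq 0$. If $w^1,\dots,w^n$ are classical and $\cL_{a^i}w^i+\sum_jc^{i,j}(w^j-w^i)\ge-H$ on $[0,T)\times\cS^\circ$ for all $i$, then
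\[
w^i(t,p)\le\max_j\max_{\cS}w^j(T,\cdot)+H(T-t).
\]
\end{lemma}

\begin{proof}
For $\theta>0$, let $\tilde w^i:=w^i-\theta\Psi-(H+\theta d\Lambda+\theta)(T-t)$. The maximum of $\tilde w^i(t,p)$ over $(i,t,p)$ is attained with $p\in\cS^\circ$. If $t<T$ there, then $\cL_{a^i}\tilde w^i+\sum_jc^{i,j}(\tilde w^j-\tilde w^i)\le0$ at that point. But this quantity is at least $\theta$, by \eqref{eq:lyap}. Hence $t=T$, and we let $\theta\to0$.
\end{proof}

\subsection{Wright--Fisher spaces}
\label{subse:spaces}
We equip $[0,T]\times\cS$ with the distance $|t-s|^{1/2}+|\sqrt p-\sqrt q|$. For $\gamma\in(0,1)$, $\CW\gamma$ is the space of $\gamma$-H\"older functions for this distance. Its norm $\|\cdot\|_\gamma$ is the supremum norm plus the H\"older constant.

The simplex is covered by the $d$ charts $\{p_l\ge1/(2d)\}$, with coordinates $(p_j)_{j\ne l}$. A classical function $u$ belongs to $\CW{2+\gamma}$ if, in each chart,
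\[
u,\qquad\partial_tu,\qquad\partial_ju,\qquad\sqrt{p_jp_k}\,\partial^2_{jk}u\qquad(j,k\ne l)
\]
extend to $\gamma$-H\"older functions up to the boundary, and the last one vanishes where $p_jp_k=0$. The norm $\|u\|_{2+\gamma}$ is the sum of their H\"older norms. The time-independent elements form the space $\CW{2+\gamma}(\cS)$. Up to equivalent norms these are the spaces of \cite{EM,BCCD}; the first two are written $\CW{\gamma/2,\gamma}$ and $\CW{1+\gamma/2,2+\gamma}$ in \cite{BCCD}. Multiplication by a smooth function is bounded on each space, and $\partial_t$, $\cA$ and $D$ are bounded from $\CW{2+\gamma}$ to $\CW\gamma$.

Our first import concerns the Wright--Fisher operator with constant mutation rates.

\begin{theorem}[{\cite[Theorem 10.0.2]{EM}}]
\label{thm:EM}
Let $\Lambda>0$, $q\in\cS$ and $a(p):=\Lambda(q-p)$. Then $\mathcal T_a:u\mapsto(\cL_au,u(T,\cdot))$ is an isomorphism of Banach spaces from $\CW{2+\gamma}$ onto $\CW\gamma\times\CW{2+\gamma}(\cS)$.
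\end{theorem}

The second is the interpolation inequality \cite[Proposition 2.1]{Pop}. If $u\in\CW{2+\gamma}$ is supported inside one chart and $\zeta\in(0,1)$, then, in that chart, each of $\|u\|_\gamma$, $\|\partial_ju\|_\infty$ and $\|p_j\partial_ju\|_\gamma$ is at most $\zeta\|u\|_{2+\gamma}+C_\zeta\|u\|_\infty$. For a smooth $\psi$, let
\[
\Gamma(\psi,u):=\cA(\psi u)-\psi\cA u-u\cA\psi .
\]
In a chart, this is a combination of the $p_j\partial_ju$ with smooth coefficients. Splitting $u$ with a partition of unity, we thus get, for all $u\in\CW{2+\gamma}$ and $\zeta>0$,
\begin{equation}
\label{eq:interp}
\|u\|_\gamma+\|Du\|_\infty+\|\Gamma(\psi,u)\|_\gamma\le\zeta\|u\|_{2+\gamma}+C_{\zeta,\psi}\|u\|_\infty .
\end{equation}
In particular, a uniformly convergent sequence that is bounded in $\CW{2+\gamma}$ converges in $\CW\gamma$. By the Arzel\`a--Ascoli theorem, the embedding $\CW{2+\gamma}\subset\CW\gamma$ is therefore compact.

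\subsection{Proofs of the propositions of Section \ref{se:model}}
\label{subse:auxproofs}

\begin{proof}[Proof of Proposition \ref{prop:P}]
The vector $P_t\star\hat\alpha_t$ has the form \eqref{eq:drift}, with $b_j=\sum_kP^k_t\alpha^{k,j}_t$ and $b^\circ_j=-\sum_k\hat\alpha^{j,k}_t$. So \eqref{eq:lyap} holds along $P$ with a deterministic $\Lambda$. Let $\tau_n$ be the first time at which $\Psi(P_t)\ge n$. It\^o's formula gives
\[
n\,\mathbb P(\tau_n\le T)\le\E\bigl[\Psi(P_{\tau_n\wedge T})\bigr]\le\Psi(p_0)+d\Lambda T,
\]
which proves the first claim. In the feedback case, the coefficients are tangent to $\cS$ and locally Lipschitz on $\cS^\circ$. There is then a unique strong solution up to the exit time from $\cS^\circ$, and the same bound shows that no exit occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
Write $Q^i=P^iY^i$. In It\^o's formula for $Y^i=Q^i/P^i$, the martingale terms cancel, and so do the brackets. Hence \eqref{eq:Q} is equivalent to
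\begin{equation*}
P^i\dot Y^i=(Q\star\hat\beta)_i-Y^i(P\star\hat\alpha)_i,\qquad Y^i_0=1 .
\end{equation*}
This is a linear ordinary differential system for $Y$. Its coefficients are bounded along almost every path and are non-negative off the diagonal. So it has a unique solution, which is non-negative.

By \eqref{eq:star}, the drift of $\chi=\sum_iP^i(Y^i-1)^2$ is
\begin{equation*}
\begin{split}
&\sum_i\Bigl[2Y^i(Q\star\hat\beta)_i-(Y^i)^2(P\star\hat\alpha)_i\Bigr]
\\
&\qquad=\sum_{i,j}P^i\Bigl[2Y^i(\beta^{i,j}-\alpha^{i,j})(Y^j-Y^i)-\hat\alpha^{i,j}(Y^j-Y^i)^2\Bigr]
\\
&\qquad\le\frac1\kappa\sum_{i,j}P^i(Y^i)^2|\beta^{i,j}-\alpha^{i,j}|^2+\frac\kappa\delta\sum_{i,j}P^iP^j(Y^j-Y^i)^2 .
\end{split}
\end{equation*}
The last line uses Young's inequality and the bound $\kappa-\hat\alpha^{i,j}\le\kappa P^j/\delta$ from \eqref{eq:phi}. The final sum is twice the variance of $Y$ under $P$, so it is at most $2\chi$. Since $(Y^i)^2\le2+2(Y^i-1)^2$, the drift is at most $C(\chi+G(\beta))$. Thus $e^{-Ct}\chi_t-C\int_0^te^{-Cs}G_s(\beta)\,\ud s$ is a local supermartingale starting from $0$. It is bounded below, so it is a supermartingale. This gives the second inequality in \eqref{eq:chi}. The first one is Cauchy--Schwarz.
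\end{proof}

\section{From the master equation to the MFG}
\label{se:proofs}

We first deduce Theorem \ref{thm:mfg} from Theorem \ref{thm:master}, and then Theorem \ref{thm:master} from Theorem \ref{thm:holder}. Decreasing $\gamma$ if necessary, we assume $\gamma\le1/2$.

\subsection{Verification argument}
Let $U$ be given by Theorem \ref{thm:master}. Note that $U$ and $DU$ are bounded. For any solution $(P,\alpha)$ of \eqref{eq:P}, we define the bounded processes
\begin{equation*}
u^i_t:=U^i(t,P_t),\qquad
\alpha^{*,i,j}_t:=(u^i_t-u^j_t)_+,\qquad
R^i_t:=\bigl(P_t\star(\alpha_t-\alpha^*_t)\bigr)\cdot DU^i(t,P_t).
\end{equation*}

\begin{lemma}
\label{lem:verif}
For every strategy $\beta$, with state $Q$,
\begin{equation}
\label{eq:verif}
\cJ(\beta,P)=p_0\cdot U(0,p_0)+\E\int_0^T\sum_iQ^i_t\bigl(E^i_t(\beta)+R^i_t\bigr)\ud t,
\end{equation}
where
\[
E^i_t(\beta):=\sum_j\Bigl[\frac12|\beta^{i,j}_t-\alpha^{*,i,j}_t|^2+\beta^{i,j}_t(u^j_t-u^i_t)_+\Bigr]
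\]
is non-negative and vanishes when $\beta_t=\alpha^*_t$.
\end{lemma}

\begin{proof}
It\^o's formula applies to $u^i$, since $P$ stays in $\cS^\circ$. By \eqref{eq:bracket},
\[
\ud\langle Q^i,u^i\rangle=Q^i\varepsilon^2\sum_jP^j(\partial_iU^i-\partial_jU^i)\,\ud t .
\]
This accounts for the first term in the third line of \eqref{eq:master}. By \eqref{eq:master} and \eqref{eq:star}, the drift of $Q\cdot u$ is therefore
\begin{equation*}
\sum_iQ^i\Bigl[R^i-f^i+\sum_j\Bigl(\frac12(u^i-u^j)_+^2+\beta^{i,j}(u^j-u^i)\Bigr)\Bigr]
=\sum_iQ^i\Bigl[R^i+E^i(\beta)-f^i-\frac12\sum_j|\beta^{i,j}|^2\Bigr].
\end{equation*}
We integrate up to localizing stopping times and take expectations. By \eqref{eq:chi}, $Q_\tau$ is bounded in $L^2$ uniformly over all stopping times $\tau$, so we may pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mfg}: The equilibrium}
{\ }

\textit{Existence.} By Proposition \ref{prop:P}, equation \eqref{eq:P} with the feedback $A^{i,j}:=(U^i-U^j)_+$ has a unique solution. For this solution, $\alpha=\alpha^*$ and $R=0$. Since $Q\ge0$, identity \eqref{eq:verif} shows that $\alpha$ is optimal.

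\vskip4pt
\textit{Uniqueness.} Let $(P,\alpha)$ be any equilibrium, and put
\[
G_t:=G_t(\alpha^*),\qquad I(s):=\E\int_s^TG_t\,\ud t .
\]
We have $\sum_iP^i_tE^i_t(\alpha)\ge G_t/2$. Also $|R^i_t|\le C\sqrt{G_t}$, by \eqref{eq:star} and Cauchy--Schwarz.

Fix $s\in[0,T]$, and let $\beta$ equal $\alpha$ on $[0,s]$ and $\alpha^*$ afterwards. The state associated with $\alpha$ is $P$ itself, and the state $Q$ associated with $\beta$ equals $P$ on $[0,s]$. By \eqref{eq:verif} and then \eqref{eq:chi}, the inequality $\cJ(\alpha,P)\le\cJ(\beta,P)$ yields
\begin{equation*}
\frac12I(s)\le\E\int_s^T\sum_i(Q^i_t-P^i_t)R^i_t\,\ud t\le C\sqrt{I(s)}\int_s^T\sqrt{\E[G_t]}\,\ud t,
\end{equation*}
with $C$ independent of $s$. If $I(s')=0$ for some $s'>s$, the last integral is at most $\sqrt{(s'-s)I(s)}$. Hence $I(s)=0$ as soon as $2C\sqrt{s'-s}<1$. Starting from $I(T)=0$, we reach $I(0)=0$ in finitely many steps.

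Since the entries of $P$ are positive, $\alpha_t=A(t,P_t)$ almost everywhere. So $(P,\alpha)$ is the solution constructed above. \qed

\subsection{Proof of Theorem \ref{thm:master}: The master equation}

\subsubsection{The linear equation}
Theorem \ref{thm:EM} extends to variable drifts by the usual freezing of coefficients.

\begin{lemma}
\label{lem:linear}
Let $a$ be a $\Lambda$-admissible drift with $\|a\|_\gamma\le K$. Then $\mathcal T_a$ is an isomorphism from $\CW{2+\gamma}$ onto $\CW\gamma\times\CW{2+\gamma}(\cS)$, and
\begin{equation}
\label{eq:schauder}
\|u\|_{2+\gamma}\le C\bigl(\|\cL_au\|_\gamma+\|u(T,\cdot)\|_{2+\gamma}\bigr),\qquad u\in\CW{2+\gamma},
\end{equation}
with $C$ depending only on $K,\Lambda,d,T,\varepsilon,\gamma$.
\end{lemma}

\begin{proof}
The isomorphisms of Theorem \ref{thm:EM} depend continuously on $q$ in operator norm, and $\cS$ is compact. So they satisfy \eqref{eq:schauder} with a common constant.

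Take a finite smooth partition of unity $(\psi_n)$ of $[0,T]\times\cS$ with supports of diameter at most $r$, and a point $z^n=(t^n,p^n)$ in the support of each $\psi_n$. By admissibility, $q^n:=p^n+a(z^n)/\Lambda$ belongs to $\cS$. The drift $a^n(p):=\Lambda(q^n-p)$ agrees with $a$ at $z^n$, and $u_n:=\psi_nu$ satisfies
\[
\cL_{a^n}u_n=(a^n-a)\cdot Du_n+\psi_n\cL_au+u\cL_a\psi_n+\Gamma(\psi_n,u).
\]
Since $|a^n-a|\le Cr^\gamma$ on the support of $Du_n$,
\[
\|(a^n-a)\cdot Du_n\|_\gamma\le Cr^\gamma\|u_n\|_{2+\gamma}+C\|Du_n\|_\infty,
\]
with $C$ independent of $r$. We apply \eqref{eq:schauder} for $a^n$ to $u_n$, and fix $r$ so small that the term in $r^\gamma$ is absorbed. Summing over $n$, we obtain
\[
\|u\|_{2+\gamma}\le C\Bigl(\|\cL_au\|_\gamma+\|u(T,\cdot)\|_{2+\gamma}+\|u\|_\gamma+\|Du\|_\infty+\sum_n\|\Gamma(\psi_n,u)\|_\gamma\Bigr).
\]
By \eqref{eq:interp}, the last three terms can be replaced by $\|u\|_\infty$. By Lemma \ref{lem:max}, this is at most $\|u(T,\cdot)\|_\infty+T\|\cL_au\|_\infty$, which proves \eqref{eq:schauder}.

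Finally, the drift $(\Lambda(1/d-p_j))_j$ is $\Lambda$-admissible and is covered by Theorem \ref{thm:EM}. Estimate \eqref{eq:schauder} holds uniformly on the segment joining it to $a$. The method of continuity \cite[Theorem 5.2]{GT} shows that $\mathcal T_a$ is onto.
\end{proof}

\subsubsection{Fixed point argument}
For $V\in(\CW\gamma)^d$ and $i\in\ES$, let $a^i[V]$ be given by \eqref{eq:drift} with
\begin{equation}
\label{eq:b}
b_j:=\sum_kp_k(V^k-V^j)_++\varepsilon^2\delta_{ij},
\qquad
b_j^\circ:=-\sum_k\bigl[\varphi(p_k)+(V^j-V^k)_+\bigr]-\varepsilon^2 .
\end{equation}
Its entries sum to zero. Let also
\begin{equation}
\label{eq:h}
h^i[V]:=f^i+\sum_j\Bigl[\varphi(p_j)+\frac12(V^i-V^j)_+\Bigr](V^j-V^i).
\end{equation}
By Lemma \ref{lem:linear}, there is a unique $\Phi^i(V)\in\CW{2+\gamma}$ such that
\[
\cL_{a^i[V]}\Phi^i(V)+h^i[V]=0,\qquad\Phi^i(V)(T,\cdot)=g^i .
\]
The solutions of \eqref{eq:master} in $(\CW{2+\gamma})^d$ are exactly the fixed points of $\Phi=(\Phi^i)_i$.

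\vskip4pt
\textit{First Step: $\Phi$ is compact and continuous on $(\CW\gamma)^d$.}
By \eqref{eq:schauder}, $\Phi$ maps bounded sets to bounded subsets of $(\CW{2+\gamma})^d$, so it is compact. For $V,V'$ in a bounded set, we have pointwise
\begin{equation}
\label{eq:diff}
\begin{split}
\bigl|\cL_{a^i[V]}\bigl(\Phi^i(V)-\Phi^i(V')\bigr)\bigr|
&=\bigl|(a^i[V']-a^i[V])\cdot D\Phi^i(V')+h^i[V']-h^i[V]\bigr|
\\
&\le C\max_j|V^j-V'^j| .
\end{split}
\end{equation}
Lemma \ref{lem:max} gives $\|\Phi(V)-\Phi(V')\|_\infty\le CT\|V-V'\|_\infty$. Continuity in $(\CW\gamma)^d$ follows from \eqref{eq:interp}.

\vskip4pt
\textit{Second Step: Existence.}
By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, it suffices to bound in $(\CW\gamma)^d$ all $V$ such that $V=\sigma\Phi(V)$ for some $\sigma\in[0,1]$. Such a $V$ is a classical solution of
\[
\cL_{a^i[V]}V^i+\sigma h^i[V]=0,\qquad V^i(T,\cdot)=\sigma g^i .
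\]
The bracket in \eqref{eq:h} is non-negative, so Lemma \ref{lem:max}, applied to $V$ and to $-V$, gives $\|V\|_\infty\le K_0$. Hence $b^\circ$ and $h^i[V]$ are bounded uniformly in $(V,\sigma)$, and each $b_j$ in \eqref{eq:b} has oscillation at most $B:=2K_0$. For this $B$ and for $\eta=1/2$, condition \eqref{eq:kappa} reads $\kappa\ge\kappa_0$. As $g^i$ is Lipschitz, Theorem \ref{thm:holder} bounds $\|V^i\|_{1/2}$, and hence $\|V^i\|_\gamma$.

\vskip4pt
\textit{Third Step: Uniqueness.}
Let $V$ and $V'$ be two solutions. After decreasing $\gamma$, both are fixed points of $\Phi$. If they agree at time $s$, then \eqref{eq:diff} and Lemma \ref{lem:max} show that the supremum of $\max_j|V^j-V'^j|$ over $[s-\tau,s]\times\cS$ is at most $C\tau$ times itself. So it vanishes when $C\tau<1$. Starting from $s=T$, we get $V=V'$ in finitely many steps. \qed

\section{Proof of the a priori H\"older estimate}
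\label{se:holder}

We work under the assumptions of Theorem \ref{thm:holder}, with $a$ and $\Lambda$ as in \eqref{eq:drift2}. The only earlier facts we need are \eqref{eq:lyap} and Lemma \ref{lem:max}. We set
\[
\lambda:=(1-\eta)\varepsilon^2/8 .
\]

\subsection{Square root variables}
The map $p\mapsto x=\sqrt p$ sends $\cS^\circ$ onto the set $\Sigma$ of points of the unit sphere of $\R^d$ with positive entries. Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of the sphere. If $v(t,x)=w(t,x^2)$, then $\partial_{x_j}v=2x_j\partial_jw$ and
\[
\Delta v=\sum_{j,k}(\delta_{jk}-x_jx_k)\partial^2_{x_jx_k}v-(d-1)\sum_jx_j\partial_{x_j}v
=\frac8{\varepsilon^2}\cA w+2\sum_j(1-d\,p_j)\partial_jw .
\]
Therefore
\begin{equation}
\label{eq:sphere}
\cL_aw=\partial_tv+\frac{\varepsilon^2}8\Delta v+\xi\cdot\nabla v,
\qquad
\xi_j(t,x):=\frac{a_j(t,x^2)-\varepsilon^2/4}{2x_j}+\frac{d\varepsilon^2}8x_j .
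\end{equation}
The field $\xi$ is tangent to the sphere, because $\sum_ja_j=0$. It is unbounded, but it satisfies the following one-sided bound. This is the only place where $\kappa$ has to be large.

\begin{lemma}
\label{lem:twopoint}
For all $t\in[0,T]$ and $x,y\in\Sigma$,
\[
(x-y)\cdot\bigl(\xi(t,x)-\xi(t,y)\bigr)\le\lambda+2\Lambda|x-y| .
\]
\end{lemma}

\begin{proof}
Let $\mu_j(x):=\kappa-\varepsilon^2/4+b_j(t,x^2)$. By \eqref{eq:drift2},
\[
\xi_j=\frac{\mu_j}{2x_j}+\Bigl(\frac{c_j}2+\frac{d\varepsilon^2}8\Bigr)x_j .
\]
Since $|x|=1$ and $\Lambda\ge d\varepsilon^2/2$, the second part is a vector of norm at most $\Lambda$. It contributes at most $2\Lambda|x-y|$. By \eqref{eq:key} and \eqref{eq:kappa}, the first part contributes at most
\[
\frac12\sum_j\Bigl(\sqrt{\mu_j(x)}-\sqrt{\mu_j(y)}\Bigr)^2
=\frac12\sum_j\frac{(\mu_j(x)-\mu_j(y))^2}{\bigl(\sqrt{\mu_j(x)}+\sqrt{\mu_j(y)}\bigr)^2}
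\le\frac{dB^2}{8(\kappa-\varepsilon^2/4)}\le\lambda .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}
The bound on $\|u\|_\infty$ is Lemma \ref{lem:max}.

\vskip4pt
\textit{First Step: Regularity in space.}
Let $r_0:=\lambda/(4\Lambda)$, which is less than $1$, and choose $N$ so that
\begin{equation}
\label{eq:N}
Nr_0^\eta\ge2\|u\|_\infty,\qquad N\ge2\,\mathrm{Lip}(\ell),\qquad\lambda\eta N>4\bigl(\|h\|_\infty+d\Lambda\bigr).
\end{equation}
Put $\omega(r):=Nr^\eta$. For $\theta\in(0,1)$, let $w^\pm:=u\mp\theta\Psi$ and $v^\pm(t,x):=w^\pm(t,x^2)$. We claim that
\[
F(t,x,y):=v^+(t,x)-v^-(t,y)-\omega(|x-y|)\le0\qquad\text{on }[0,T]\times\Sigma\times\Sigma .
\]

Suppose not. Since $F$ tends to $-\infty$ when $x$ or $y$ approaches the boundary of $\Sigma$, it has a positive maximum at some $(t,x,y)$. Let $r:=|x-y|$. As $\Psi\ge0$, we have $u(t,x^2)-u(t,y^2)>Nr^\eta$. The first condition in \eqref{eq:N} gives $0<r<r_0$. The second gives $t<T$, because $|x^2-y^2|\le2r\le2r^\eta$. Consequently
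\begin{equation}
\label{eq:time}
\partial_tv^+(t,x)-\partial_tv^-(t,y)\le0 .
\end{equation}

Let $e:=(x-y)/r$. At the maximum, $\nabla v^+(t,x)$ and $\nabla v^-(t,y)$ are the projections of $\omega'(r)e$ on the tangent spaces at $x$ and at $y$. Since $\xi$ is tangent and $2\Lambda r\le\lambda/2$, Lemma \ref{lem:twopoint} gives
\begin{equation}
\label{eq:first}
(\xi\cdot\nabla v^+)(t,x)-(\xi\cdot\nabla v^-)(t,y)=\omega'(r)\,e\cdot\bigl(\xi(t,x)-\xi(t,y)\bigr)\le\frac{3\lambda}2\,\frac{\omega'(r)}r .
\end{equation}

For the second order terms, let $m(z):=2e\cdot z$ and consider the reflection $Rz:=z-m(z)e$, which is an isometry of the sphere. Since $|x|=|y|$, we have $m(x)=r$ and $Rx=y$. For $z$ near $x$,
\[
F(t,z,Rz)=v^+(t,z)-v^-(t,Rz)-\omega(m(z)).
\]
This function is maximal at $z=x$, so its Laplacian there is non-positive. On the sphere, $|\nabla m|^2=4-m^2$ and $\Delta m=-(d-1)m$. As $r<1$ and $\omega''<0<\omega'$, we get
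\begin{equation}
\label{eq:second}
\begin{split}
\frac{\varepsilon^2}8\bigl(\Delta v^+(t,x)-\Delta v^-(t,y)\bigr)
&\le\frac{\varepsilon^2}8\bigl((4-r^2)\omega''(r)-(d-1)r\omega'(r)\bigr)
\\
&\le\frac{\varepsilon^2}4\omega''(r)=-2\lambda\,\frac{\omega'(r)}r .
\end{split}
\end{equation}

We add \eqref{eq:time}, \eqref{eq:first} and \eqref{eq:second}. By \eqref{eq:sphere},
\[
\cL_aw^+(t,x^2)-\cL_aw^-(t,y^2)\le-\frac\lambda2\,\frac{\omega'(r)}r\le-\frac{\lambda\eta N}2 .
\]
By the equation for $u$ and \eqref{eq:lyap}, the left-hand side is at least $-2(\|h\|_\infty+d\Lambda)$. This contradicts the third condition in \eqref{eq:N} and proves the claim. Letting $\theta\to0$ and using the continuity of $u$, we obtain
\begin{equation}
\label{eq:space}
|u(t,p)-u(t,q)|\le N|\sqrt p-\sqrt q|^\eta,\qquad t\in[0,T],\quad p,q\in\cS .
\end{equation}

\vskip4pt
\textit{Second Step: Regularity in time.}
Fix $t<s$ and $q\in\cS$. Let $\tau:=\sqrt{s-t}$ and $\rho(p):=|\sqrt p-\sqrt q|^2=2-2\sqrt p\cdot\sqrt q$. By admissibility,
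\[
\cL_a\rho=-\sum_j\sqrt{\frac{q_j}{p_j}}\Bigl(a_j-\frac{\varepsilon^2}4(1-p_j)\Bigr)\le\Lambda\sum_j\sqrt{p_jq_j}\le\Lambda .
\]
For either sign, the function $w:=\pm(u-u(s,q))-N\tau^{\eta-2}\rho$ thus satisfies $\cL_aw\ge-\|h\|_\infty-N\Lambda\tau^{\eta-2}$. Moreover $w(s,\cdot)\le N\tau^\eta$, by \eqref{eq:space} and the inequality $r^\eta\le\tau^\eta+\tau^{\eta-2}r^2$. We apply Lemma \ref{lem:max} on $[0,s]$ and evaluate at $(t,q)$:
\[
|u(t,q)-u(s,q)|\le N(1+\Lambda)(s-t)^{\eta/2}+\|h\|_\infty(s-t).
\]
Together with \eqref{eq:space}, this proves the theorem. \qed

\end{document}
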